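\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\def\fl#1{\left\lfloor#1\right\rfloor}
\def\res#1{\langle#1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of divisibility theorems]
{Short proofs of some divisibility theorems of Guo and Krattenthaler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Krattenthaler proved the conjecture of Z.-W.~Sun that, if a prime
$p$ divides $a$ but not $b$, then $bn+1$ fails to divide
$\binom{an+bn}{an}$ for infinitely many $n$. They also bounded the least
such $n$. We prove their theorem, bound included, in a few lines: when
$an+bn+1$ is a power of $p$, the prime $p$ divides $bn+1$, but it cancels
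from every factor in the product formula for the binomial coefficient.
We also shorten the two long proofs in their paper. In particular, their
theorem on the modulus $3n-1$ is obtained, with any odd prime in place of
$3$, without prime number estimates or computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

The integrality of the Catalan numbers says that $n+1$ divides
$\binom{2n}{n}$. More generally, $bn+1$ divides $\binom{n+bn}{n}$.
Sun \cite[Theorem~1.1]{Sun} extended these classical facts by showing that
$$
(bn+1)\ \Big|\ a\binom{an+bn}{an}
$$
for all positive integers $a$, $b$, and $n$. The factor $a$ can be dropped
if all its prime factors divide $b$, and Sun predicted a converse.

\begin{conj}[{\cite[Conjecture~1.1]{Sun}}]\label{conj:Sun}
If $a$ and $b$ are positive integers and some prime divides $a$ but not
$b$, then $(bn+1)\nmid\binom{an+bn}{an}$ for infinitely many positive
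integers $n$.
\end{conj}

Following Sun, we write $f(a,b)$ for the least such $n$. The main theorem
of Guo and Krattenthaler \cite[Theorem~2.1]{GK} establishes the conjecture
together with an upper bound for $f(a,b)$. Their proof, the only one known
to us, starts from the identity
\begin{equation}\label{eq:old}
\frac1{bn+1}\binom{an+bn}{an}
=\binom{an+bn}{an-1}-\frac{a+b}{a}\binom{an+bn-1}{an-2}.
\end{equation}
They choose $n$ so that $an+bn+1$ is a power of the given prime $p$, and
evaluate the first binomial coefficient on the right modulo $p$ by an
auxiliary theorem derived from Lucas' theorem. A further identity
transfers this information to the second binomial coefficient, and it
follows that the right-hand side is not an integer.

Our first purpose is to show that the choice of $n$ is the only one of
these steps that is needed. The point is that, for this $n$, the prime $p$
divides the modulus $bn+1$. Both identities, the auxiliary theorem, and
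Lucas' theorem can then be dispensed with. The whole proof is in
Section~\ref{sec:main}, and it is independent of the other sections.

Our second purpose is to shorten the two long proofs in \cite{GK}, those
of Theorems~3.1 and~2.4 there. This is done in Sections~\ref{sec:qproof}
and~\ref{sec:odd}. The statements are collected in Sections~\ref{sec:I}
and~\ref{sec:II}, and Section~\ref{sec:rem} contains two remarks and a
question.

\section{Results, I: non-divisibility}\label{sec:I}

We prove the main theorem of \cite{GK} in a form which names the prime
responsible for the failure of divisibility.

\begin{thm}\label{thm:main}
Let $a$ and $b$ be positive integers, and let $p$ be a prime with
$p\mid a$ and $p\nmid b$. If $k\ge1$ and $n=(p^k-1)/(a+b)$ is an integer,
then
$$
p\mid bn+1\qquad\text{and}\qquad p\nmid\binom{an+bn}{an}.
$$
Consequently, Conjecture~\ref{conj:Sun} holds, and
\begin{equation}\label{eq:bound}
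f(a,b)\le\frac{p^{\varphi(a+b)}-1}{a+b},
\end{equation}
with $\varphi$ denoting Euler's function.
\end{thm}

The choice of $n$ is taken from \cite{GK}. It also occurs in
\cite[Proposition~2.1]{LYZ}, in the proof of a result attributed there to
Moshe \cite{Moshe}. The fact that row $p^k-1$ of Pascal's triangle
contains no multiple of $p$ is classical (see \cite{Fine}); we include its
one-line proof.

Multiplying this $n$ by a single digit leads to the next result.

\begin{thm}\label{thm:odd}
Let $p$ be an odd prime, and let $a$ and $b$ be positive integers. Then
$(pn-1)\nmid\binom{an+bn}{an}$ for infinitely many positive integers $n$.
\end{thm}

For $p=3$, the existence of one such $n$ is \cite[Theorem~2.4]{GK}. The
proof there uses Dirichlet's theorem, McCurley's explicit estimates for
primes congruent to $2$ modulo $3$, and a computer check of all
$a,b\le1850$. The existence of one such $n$ for every odd prime $p$ is
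\cite[Conjecture~7.2]{GK}, and a note at the end of that paper announces a
proof by Mirzavaziri and Krattenthaler. Yaqubi and Mirzavaziri
\cite[Section~2]{YM} treat the case $p\nmid a+b$ by Dirichlet's theorem,
and part of the case $p\mid a+b$ by means of primes in short intervals.
There is further work on the conjectures of \cite{GK} by He and Yuan
\cite{HY}, which we know only through \cite{LYZ}. We claim no priority for
the statement of Theorem~\ref{thm:odd}.

\section{Results, II: $q$-divisibility}\label{sec:II}

For $0\le K\le N$ we use the notation
$$
[N]=\frac{1-q^N}{1-q},\qquad
\qbin NK=\prod_{j=1}^K\frac{1-q^{N+1-j}}{1-q^j}.
$$

\begin{thm}[{\cite[Theorem~3.1]{GK}}]\label{thm:q}
For every positive integer $n$, the six quotients
\begin{gather*}
\frac1{[6n-1]}\qbin{12n}{3n},\qquad
\frac1{[6n-1]}\qbin{12n}{4n},\qquad
\frac1{[30n-1]}\qbin{60n}{6n},\\
\frac1{[30n-1]}\qbin{120n}{40n},\qquad
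\frac1{[30n-1]}\qbin{120n}{45n},\qquad
\frac1{[66n-1]}\qbin{330n}{88n}
\end{gather*}
lie in $\mathbb Z[q]$ and have non-negative coefficients. Moreover,
$[10n-1]\,[15n-1]$ divides $\qbin{30n}{5n}$ in $\mathbb Z[q]$.
\end{thm}

At $q=1$ this gives the congruences of \cite[Theorem~2.3]{GK}, such as
$(66n-1)\mid\binom{330n}{88n}$. Like Guo and Krattenthaler, we count
cyclotomic factors. A single congruence argument will replace their
separate analyses of floor functions. It is close in spirit to the
comparison of last digits in \cite[Section~3]{YM}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p\mid a$, the number $bn+1=p^k-an$ is divisible by $p$. On the
other hand,
$$
\binom{an+bn}{an}=\binom{p^k-1}{an}=\prod_{j=1}^{an}\frac{p^k-j}{j}
$$
is not, because for $0<j<p^k$ the numbers $j$ and $p^k-j$ contain the same
power of $p$. Hence $(bn+1)\nmid\binom{an+bn}{an}$.

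As $p\nmid a+b$, Euler's theorem shows that $n$ is an integer whenever $k$
is a positive multiple of $\varphi(a+b)$. This gives infinitely many $n$,
and $k=\varphi(a+b)$ gives \eqref{eq:bound}.
\end{proof}

\section{Proof of Theorem~\ref{thm:q}}\label{sec:qproof}

From now on, $\res{x}_d$ denotes the least non-negative residue of $x$
modulo $d$. We need two standard facts.

First, let $\Phi_d(q)$ be the $d$-th cyclotomic polynomial. Since
$q^m-1=\prod_{d\mid m}\Phi_d(q)$, the exponent of $\Phi_d(q)$ in
$\qbin NK$ is $\fl{N/d}-\fl{K/d}-\fl{(N-K)/d}$. Thus
\begin{equation}\label{eq:Phi}
\Phi_d(q)\ \Big|\ \qbin NK
\quad\Longleftrightarrow\quad \res K_d>\res N_d.
\end{equation}
Second, if $\qbin NK=\sum_{j=0}^D u_jq^j$ with $D=K(N-K)$, then
$u_j=u_{D-j}$ and $1=u_0\le u_1\le\dots\le u_{\fl{D/2}}$. This is
Sylvester's unimodality theorem; see \cite[Exercise~7.75.d]{Stanley}.

\begin{lem}\label{lem:q}
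Let $a$, $c$, and $h$ be positive integers with $c\ge2$ and $a<ch$.
Suppose that $a$ divides a power of $c$, and that each of
$a,a-c,\dots,a-hc$ divides $h$ times a power of $c$. Then, for all
$n\ge1$, the quotient $\qbin{chn}{an}\big/[cn-1]$ lies in $\mathbb Z[q]$
and has non-negative coefficients.
\end{lem}

\begin{proof}
The polynomial $[cn-1]$ is the product of the $\Phi_d(q)$ with
$d\mid cn-1$ and $d>1$. Every such $d$ is coprime to $c$. Suppose that one
of these $\Phi_d(q)$ does not divide $P(q)=\qbin{chn}{an}$. By
\eqref{eq:Phi},
$$
i:=\res{an}_d\le\res{chn}_d=\res h_d\le h.
$$
Now $a\equiv acn\equiv ic\pmod d$, so $d$ divides $a-ic$, and therefore
$d\mid h$. The displayed inequality then forces $i=0$. Hence $d$ divides
$a$, and thus a power of $c$, a contradiction. So the quotient lies in
$\mathbb Z[q]$.

For non-negativity we use, as in \cite{GK}, an argument of Andrews
\cite{Andrews} (see also \cite[Proposition~10.1]{RSW}). Let $D=\deg P$. By
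unimodality, $(1-q)P(q)$ has non-negative coefficients in degrees at most
$D/2$. Multiplying by $\sum_{j\ge0}q^{j(cn-1)}$ shows the same for our
quotient. The quotient is palindromic of degree at most $D$, so its other
coefficients are non-negative too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Apply Lemma~\ref{lem:q} to each row of the following table.
$$
\begin{array}{ccc|l}
c&h&a&a,\ a-c,\ \dots,\ a-hc\\ \hline
6&2&3&3,\ -3,\ -9\\
6&2&4&4,\ -2,\ -8\\
30&2&6&6,\ -24,\ -54\\
30&4&40&40,\ 10,\ -20,\ -50,\ -80\\
30&4&45&45,\ 15,\ -15,\ -45,\ -75\\
66&5&88&88,\ 22,\ -44,\ -5\cdot22,\ -176,\ -242\\
10&3&5&5,\ -5,\ -3\cdot5,\ -25\\
15&2&5&5,\ -2\cdot5,\ -25
\end{array}
$$
The three entries written as products divide $hc$, and all other entries
on the right divide a power of $c$. The first six rows give the six
quotients. The last two rows give the final assertion, because
$2(15n-1)-3(10n-1)=1$, so that $[10n-1]$ and $[15n-1]$ have no cyclotomic
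factor in common.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

In this section we use Lucas' theorem (see \cite{Fine}): if $\ell$ is a
prime, and $N$ and $K$ have the digits $N_i$ and $K_i$ in base $\ell$,
then $\binom NK\equiv\prod_i\binom{N_i}{K_i}\pmod\ell$. In particular,
$\ell\nmid\binom NK$ if $K_i\le N_i$ for all $i$. The next lemma says
that, for our purpose, only the last digit has to be checked.

\begin{lem}\label{lem:digit}
Let $a$ and $b$ be positive integers, $\ell$ a prime not dividing $a+b$,
and $m$ an integer with $\res{am}_\ell\le\res{(a+b)m}_\ell$. Then
$\ell\nmid\binom{an+bn}{an}$ for infinitely many positive integers
$n\equiv m\pmod\ell$.
\end{lem}

\begin{proof}
Write $\res{(a+b)m}_\ell=\ell-r$, so that $1\le r\le\ell$. For any
positive multiple $k$ of $\varphi(a+b)$, put $n=r(\ell^k-1)/(a+b)$. Then
$(a+b)n\equiv-r\equiv(a+b)m\pmod\ell$, whence $n\equiv m\pmod\ell$. The
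expansion of $(a+b)n$ in base $\ell$ is
$$
(r-1)\ell^k+\sum_{i=1}^{k-1}(\ell-1)\ell^i+(\ell-r).
$$
No digit of $an$ exceeds the corresponding digit here. This holds in
position $0$ by hypothesis, in positions $1,\dots,k-1$ trivially, and from
position $k$ onwards because $an<r\ell^k$. Lucas' theorem finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
In each case below we choose a prime $\ell\ne p$, and let $m$ satisfy
$pm\equiv1\pmod\ell$. Since $\ell\mid pn-1$ for all
$n\equiv m\pmod\ell$, it suffices to show that
$\ell\nmid\binom{an+bn}{an}$ for infinitely many of these $n$.

\smallskip
\emph{Case 1: $p\nmid a+b$.} Let $\ell$ be a prime factor of $a+b+p$. It
divides neither $p$ nor $a+b$, since these are coprime. We have
$\res{(a+b)m}_\ell=\ell-1$, so Lemma~\ref{lem:digit} applies.

\smallskip
\emph{Case 2: $p\mid a$ and $p\mid b$.} Let $\ell$ be any prime greater
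than $a+b$. Then $\res{am}_\ell=a/p$ and $\res{(a+b)m}_\ell=(a+b)/p$, so
the lemma applies again.

\smallskip
\emph{Case 3: $p\mid a+b$ and $p\nmid ab$.} As $p$ is odd, we have
$a\ne b$. Hence some prime $\ell$, necessarily different from $p$, occurs
to different powers in $a$ and $b$. By symmetry we may write $a=\ell^ea'$
and $b=\ell^eb'$ with $\ell\mid a'$ and $\ell\nmid b'$. The lemma applies
to $a'$ and $b'$, because $\res{a'm}_\ell=0$. Finally, multiplication by
$\ell^e$ only appends zero digits, so Lucas' theorem gives
\[
\binom{an+bn}{an}\equiv\binom{a'n+b'n}{a'n}\pmod\ell.\qedhere
\]
\end{proof}

\section{Concluding remarks and a question}\label{sec:rem}

In Theorem~\ref{thm:main} one may take for $k$ the multiplicative order
$s$ of $p$ modulo $a+b$. This gives the sharper bound
$f(a,b)\le(p^s-1)/(a+b)$ noted in \cite[Section~7]{GK}.

The argument of Case~3 works for any residue $m$ and any prime $\ell$
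occurring to different powers in $a$ and $b$. It therefore proves the
following extension of Conjecture~\ref{conj:Sun}: \emph{if $c\ge1$ and $d$
are integers, and $cn+d$ divides $\binom{an+bn}{an}$ for all large $n$,
then every prime occurring to different powers in $a$ and $b$ divides
$c$.} Indeed, if such a prime $\ell$ did not divide $c$, we could choose
$m$ with $cm+d\equiv0\pmod\ell$. For example, $88/242=4/11$, so any linear
divisor of $\binom{330n}{88n}$ has leading coefficient divisible by $22$,
as $66n-1$ does.

Lemma~\ref{lem:digit} and criterion \eqref{eq:Phi} involve the same
comparison of residues, the former for primes and the latter for arbitrary
moduli. This suggests a question which we have not settled. If $c\ge2$ and
$cn-1$ divides $\binom{an+bn}{an}$ for all $n\ge1$, must $[cn-1]$ divide
$\qbin{an+bn}{an}$ for all $n\ge1$?

\end{document}
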